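\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\AB}{AB}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\ko}{\Bbbk}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Qo}{\mathbb{Q}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Rg}{\mathbb{R}_{\geqslant 0}}
\newcommand{\Hr}{\widetilde{H}}
\newcommand{\dd}{\partial}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
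\theoremstyle{remark}
\newtheorem{con}[prop]{Construction}
\newtheorem{ex}[prop]{Example}

\begin{document}

\title[Torus actions with arbitrary stabilizers]{Orbit spaces of equivariantly formal torus actions with arbitrary stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus $T^r$ act effectively on a closed orientable manifold $X^{2n}$ with $H^{\odd}(X;\Zo)=0$. We study the orbit space $Q$ without any assumption on stabilizers. In complexity one we prove that $Q$ is a topological manifold with boundary and compute its integral cohomology. In particular, $Q$ is an integral homology sphere if the weights are in general position. In any complexity, $j$-general position makes $Q$ integrally $(j+1)$-acyclic, and general position allows us to compute $H_*(Q;\Zo)$ completely. Conversely, we characterize the vanishing of $H^{\odd}(X)$ in terms of the stratified orbit space for all actions of complexity at most two. This characterization fails in every complexity $c\ge3$. There we show that it suffices to test, in addition, the Atiyah--Bredon complexes in degrees below $c$, and that this range is optimal.
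\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Throughout the paper a compact torus $T=T^r$ acts smoothly and effectively on a closed connected orientable manifold $X=X^{2n}$, and $X^T\neq\varnothing$. The \emph{complexity} of the action is $c=n-r\ge0$. The tangent representation at a fixed point has $n$ weights, defined up to sign. Fixed points need not be isolated, so some weights may vanish.

\begin{defin}
The action is in \emph{$j$-general position}, $1\le j\le n$, if any $j$ weights at any fixed point are linearly independent over $\Qo$. It is in \emph{general position} if this holds for $j=r$.
\end{defin}

Let $X_i$ be the union of the orbits of dimension at most $i$, and put $Q=X/T$, $Q_i=X_i/T$. We are interested in how the filtration $Q_0\subset\dots\subset Q_r=Q$ reflects the condition $H^{\odd}(X)=0$. For isolated fixed points this condition is equivalent to equivariant formality \cite[Lm.2.1]{MP}.

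In complexity zero the answer was given by Masuda and Panov \cite{MP}. Ayzenberg and Masuda \cite{AM} proved that an equivariantly formal action of complexity one in general position has a homology sphere as its orbit space, and that in any complexity $j$-general position implies $(j+1)$-acyclicity of $Q$. Over $\Zo$ both theorems require connected stabilizers. Their converse theorem, for complexity one in general position, requires connected stabilizers even over $\Qo$. This hypothesis is a strong one: for $2\le r\le n-2$ no action in general position satisfies it, because any $r$ of the $n$ weights would have to form a basis of the weight lattice.

Wardenski \cite{W} admitted some finite stabilizers in complexity one and general position. He proved that $Q$ is an integral homology sphere for $n=3$ and $n\ge5$, provided that a nontrivial finite stabilizer is the only nontrivial stabilizer near the corresponding point. He also proved a converse for $n\ge4$, assuming that every component of every $X^H$ contains a fixed point. The latter property does not follow from $H^{\odd}(X;\Zo)=0$, as shown by Goertsches, Konstantis and Zoller \cite{GKZ}.

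Our first theorem covers all actions of complexity one. Call a submanifold of $X$ \emph{characteristic of order $l$} if it has codimension $2l$ and is a component of the fixed point set of an $l$-dimensional subtorus.

\begin{thm}\label{thmOne}
Let $T^{n-1}$ act on $X^{2n}$, and let $H^{\odd}(X;\Zo)=0$. Then the following hold.
\begin{enumerate}
\item The space $Q$ is a topological $(n+1)$-manifold, possibly with boundary. The characteristic submanifolds of orders $l\ge1$, ordered by reverse inclusion, index the $(l-1)$-simplices of a simplicial cell complex $K$.
\item For all $m$ we have $\Hr^m(Q;\Zo)\cong\Hr_{n-m}(K;\Zo)$, where $\Hr_{-1}(\varnothing;\Zo)=\Zo$.
\item If the action is in general position, then $K=\varnothing$, and $Q$ is a closed manifold with the integral homology of $S^{n+1}$.
\end{enumerate}
\end{thm}

\begin{cor}
In the situation of item (3), if $X$ is simply connected, then $Q$ is homeomorphic to $S^{n+1}$.
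\end{cor}

\begin{proof}
Orbits are connected, so $\pi_1(X)\to\pi_1(Q)$ is onto \cite[Cor.II.6.3]{Bre}. Thus $Q$ is a homotopy sphere, and the topological Poincar\'e conjecture applies.
\end{proof}

The corollary contains the theorem of Karshon and Tolman \cite{KT2} that the quotient of a Hamiltonian complexity one action in general position is a sphere, including the case of disconnected stabilizers. The duality in item (2) was found by Ayzenberg and Cherepanov \cite{AC} for restrictions of the torus actions on quasitoric manifolds. Item (1) extends results of \cite{Ay,Ch}.

The next theorem concerns arbitrary complexity. Let $S(X)$ be the poset of components of fixed point sets of subtori, and let $S(X)_i$ consist of the components contained in $X_i$.

\begin{thm}\label{thmAny}
Let $R$ be $\Zo$, $\Qo$ or $\Fp$, and let $H^{\odd}(X;R)=0$. Then the following hold with coefficients in $R$.
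\begin{enumerate}
\item The module $H^m(Q_i,Q_{i-1})$ is free, it vanishes unless $m-i$ is even and nonnegative, and the sequence
\begin{equation}\label{eqRow}
0\to R\to H^0(Q_0)\to H^1(Q_1,Q_0)\to\dots\to H^r(Q_r,Q_{r-1})\to0
\end{equation}
is exact.
\item If the action is in $j$-general position, then $\Hr_m(Q)=0$ for $m\le j+1$.
\item If $r\ge1$ and the action is in general position, then $\Hr_*(Q)$ is free and concentrated in the degrees $r+2a$, $1\le a\le c$, with
\[
\rk H_{r+2a}(Q)=\sum_{b\ge r+a}\binom{b-a-1}{r-1}\rk H^{2b}(X).
\]
\item The poset $S(X)_i$ is $(i-1)$-acyclic for every $i$.
\end{enumerate}
\end{thm}

The bound in item (2) is optimal by \cite[Thm.2]{AC}. For linear actions on spheres, item (3) follows from the work of Hughes and Swartz \cite{HS}. Item (4) strengthens a theorem of Ayzenberg, Masuda and Solomadin \cite[Thm.1]{AMS}, which gives $\min(i-1,j+1)$-acyclicity in $j$-general position, over $\Qo$ or for connected stabilizers.

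To state the converse we need a stratification adapted to the coefficients. Let $\ko$ be $\Qo$ or $\Fp$, and let $p\ge0$ be its characteristic. A closed subgroup of $T$ is \emph{$p$-toral} if its group of components is a $p$-group; for $p=0$ this means that it is connected. A \emph{$\ko$-face} is a component $Y$ of $X^H$, where $H$ is $p$-toral. We use the same word for $F=Y/T$. The \emph{rank} $\rk Y$ is the maximal dimension of an orbit in $Y$, and $c(Y)=\frac12\dim Y-\rk Y$. We write $\dd Y$ for the union of the faces properly contained in $Y$, and $\dd F=\dd Y/T$.

Let $P$ be the poset of $\ko$-faces. There is a map $\varphi\colon Q\to|P|$ to its order complex which sends each $Y/T$ into the cone $|P_{\le Y}|$, and it is unique up to homotopy through such maps. Consider three conditions on a face $Y$.
\begin{itemize}
\item[(F1)] $H^m(F,\dd F;\ko)=0$ unless $m-\rk Y$ is even and nonnegative.
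\item[(F2)] $\varphi^*$ maps the whole of $H^*(|P_{\le Y}|,|P_{<Y}|;\ko)$ isomorphically onto $H^{\rk Y}(F,\dd F;\ko)$.
\item[(F3)] $H^i(\AB^*(Y))_q=0$ for all $i\ge1$ and all even $q$ with $0<q<c(Y)$.
\end{itemize}
Here $\AB^*(Y)$ is the Atiyah--Bredon complex of the effective action induced on $Y$, see Construction~\ref{conAB}. Conditions (F1) and (F2) involve only the stratified orbit space.

\begin{thm}\label{thmCrit}
\begin{enumerate}
\item We have $H^{\odd}(X;\ko)=0$ if and only if every $\ko$-face, including $X$, satisfies {\rm(F1)}, {\rm(F2)} and {\rm(F3)}.
\item If $c\le2$, then $H^{\odd}(X;\ko)=0$ if and only if every $\ko$-face satisfies {\rm(F1)} and {\rm(F2)}.
\item For every $c\ge3$ there is an action of complexity $c$ with two fixed points and $H^{\odd}(X;\ko)\ne0$ which satisfies all these conditions except {\rm(F3)} for $Y=X$ in a single degree, the largest even $q<c$.
\end{enumerate}
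\end{thm}

By Poincar\'e duality and universal coefficients, $H^{\odd}(X;\Zo)=0$ if and only if $H^{\odd}(X;\Fp)=0$ for all primes $p$. So Theorem~\ref{thmCrit} also gives an integral criterion. Item (2) answers the question raised in the introduction of \cite{AC} about characterizing formality in complexity one, once the stratification of $Q$ is taken into account. In Corollary~\ref{corSponge} we deduce from it the converse theorem of \cite{AM} for arbitrary stabilizers, a case left open in \cite[Rem.6.1]{AM}. A different criterion is due to Franz \cite{Fr}. It holds in any complexity for real coefficients and connected stabilizers, and is stated for the orbit space of an iterated blow-up of $X$.

As in \cite{AM}, we extract information on $Q$ from the low degrees of the Atiyah--Bredon complex. With finite stabilizers, the complex which is exact modulo $p$ comes from the $p$-skeleta of Franz and Puppe \cite{FP}, and these differ from the $X_i$. In Section~\ref{secFaces} we relate the two filtrations by comparing both with the poset $P$. Theorems~\ref{thmAny} and~\ref{thmOne} are proved in Sections~\ref{secAny} and~\ref{secOne}. Section~\ref{secCrit} contains the proof of Theorem~\ref{thmCrit}. It combines the $\Ext$ formula of Allday, Franz and Puppe \cite{AFP1,AFP2} with local duality, which exchanges the degrees $q$ and $2c-q$.

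\section{Faces and the Atiyah--Bredon complex}\label{secFaces}

In this section the coefficients are in $\ko$, and a face means a $\ko$-face. Here and in Propositions~\ref{propDirect} and~\ref{propConverse} we only need $X$ to be orientable over $\ko$.

\begin{con}\label{conFaces}
Every closed subgroup of $T$ has a greatest $p$-toral subgroup, whose index is finite and invertible in $\ko$. Let $H_x$ be this subgroup for the stabilizer $T_x$, and let $H_Y$ be this subgroup for the kernel $T_Y$ of the action on a face $Y$. Then $Y$ is a component of $X^{H_Y}$, and $\rk Y=r-\dim H_Y$. The smallest face containing $x$ is the component of $X^{H_x}$ through $x$. Hence $\dd Y=\{x\in Y\mid H_x\ne H_Y\}$.

The $p$-toral subgroups of $T/T_Y$ are the images of the $p$-toral subgroups of $T$. So the faces of the effective $T/T_Y$-action on $Y$ are the faces of $X$ contained in $Y$. For $p\ne2$ all nontrivial irreducible real representations of $H_Y$ are of complex type, and the normal bundle of $Y$ is orientable. Thus $Y$ is orientable over $\ko$ for every $p$.

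Suppose that $Y$ contains a fixed point. Then $\dim Y$ is even, so we may replace $X$ by $Y$ in inductive arguments. The weights of $Y$ at this point form a subcollection of the weights of $X$ and span a space of dimension $\rk Y$. It follows that
\begin{equation}\label{eqCompl}
0\le c(Y)\le c,\qquad \dim Y/T=\rk Y+2c(Y),
\end{equation}
and that, in $j$-general position, $c(Y)=0$ whenever $\rk Y<j$.

By \cite{Il}, $X$ is a finite $T$-CW complex, and the faces are subcomplexes. The map $\varphi$, and a homotopy between two such maps, are constructed face by face, using the contractibility of $|P_{\le Y}|$. For a lower set $L\subset P$ let $X_L$ be the union of the faces in $L$, and $Q_L=X_L/T$. Let $Y$ be maximal in $L$ and $L'=L\setminus\{Y\}$. By excision, the pairs
\[
(|L|,|L'|),\qquad (Q_L,Q_{L'}),\qquad (X_L,X_{L'})
\]
have the same (equivariant) cohomology as $(|P_{\le Y}|,|P_{<Y}|)$, $(F,\dd F)$ and $(Y,\dd Y)$, respectively. We refer to the passage from $L'$ to $L$ as \emph{adding a face}.
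\end{con}

The following fact is standard, compare \cite[Lm.2.2]{MP}.

\begin{lem}\label{lemSmith}
If $H^{\odd}(X)=0$, then every face $Y$ has $H^{\odd}(Y)=0$ and contains a fixed point.
\end{lem}

\begin{proof}
For $p$-toral $H$, the Smith--Borel inequality gives
\[
\dim H^*(X^H)\le\dim H^*(X)=\chi(X)=\chi(X^T)=\chi(X^H).
\]
Hence $H^{\odd}(X^H)=0$, and each component $Y$ has $\chi(Y^T)=\chi(Y)>0$.
\end{proof}

\begin{con}\label{conAB}
Call a subgroup of $T$ \emph{elementary} if it is a subtorus, for $p=0$, or a subgroup of $T[p]=\{t\in T\mid t^p=1\}$, for $p>0$. Its rank is its dimension as a Lie group or as an $\Fp$-vector space, respectively. For a $T$-space $Z$ let $Z^{[i]}$ be the set of points fixed by some elementary subgroup of rank at least $r-i$. For $p=0$ this is $Z_i$, and for $p>0$ it is the $p$-skeleton of \cite{FP}. Put
\[
\AB^i(Z)_q=H^{q+i}_T(Z^{[i]},Z^{[i-1]}),\qquad 0\le i\le r,\quad Z^{[-1]}=\varnothing.
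\]
With the connecting homomorphisms of triples, $\AB^*(Z)$ is a complex of graded modules over the polynomial ring $A=H^*(BT)$. We call $q$ the degree, and call a graded module \emph{even} if it vanishes in odd degrees.
\end{con}

We use the following known results. For $p=0$ they are proved in \cite{AFP1}, where item (2) is the theorem of Atiyah and Bredon. For $p>0$ see \cite{FP} and \cite[Sec.6--8]{AFP2}. Item (3) is the formula $H^i(\AB^*(Z))\cong\Ext^i_A(H^T_*(Z),A)$ combined with equivariant Poincar\'e duality.

\begin{prop}\label{propAFP}
Let $Z$ be a closed smooth $T$-manifold. The action need not be effective.
\begin{enumerate}
\item The $A$-module $\AB^i(Z)$ is finitely generated, and it is either zero or Cohen--Macaulay of Krull dimension $r-i$.
\item If $H_T^*(Z)$ is free over $A$, then $0\to H^*_T(Z)\to\AB^0(Z)\to\dots\to\AB^r(Z)\to0$ is exact.
\item If $Z$ is connected, orientable over $\ko$ and of dimension $2n$, then
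\[
H^i(\AB^*(Z))_q\cong\Ext^i_A(H^*_T(Z),A)_{q-2n}.
\]
\end{enumerate}
\end{prop}

\begin{lem}\label{lemEven}
If $H^{\odd}(Z)=0$, then $H^*_T(Z)$ is free and even, and all $\AB^i(Z)$ are even.
\end{lem}

\begin{proof}
The first claim follows from the collapse of the Serre spectral sequence. Since $A$ is even, the odd parts of the modules $\AB^i(Z)$ are direct summands, and by Proposition~\ref{propAFP}(2) they form an exact complex. Suppose that the first nonzero term of this complex is in position $i$. As a summand of a Cohen--Macaulay module, it has Krull dimension $r-i$. But it embeds in $\AB^{i+1}(Z)$, which is zero or has smaller dimension. This is a contradiction.
\end{proof}

The next proposition translates (F1) and (F2) into properties of $\AB^*(X)$. We will use it in both directions.

\begin{prop}\label{propDict}
Let $r\ge1$, and assume that all proper faces satisfy {\rm(F1)} and {\rm(F2)}. Then $\AB^i(X)_q=0$ for $i<r$ and $q<0$. Moreover:
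\begin{enumerate}
\item $X$ satisfies {\rm(F1)} if and only if $\AB^r(X)$ is even and vanishes in negative degrees;
\item $X$ satisfies {\rm(F2)} if and only if the sequence
\begin{equation}\label{eqDegZero}
0\to\ko\to\AB^0(X)_0\to\dots\to\AB^r(X)_0\to0
\end{equation}
is exact.
\end{enumerate}
\end{prop}

\begin{proof}
Since the action is effective, $X^{[r-1]}=\dd X$. Outside this set the stabilizers are finite, of order invertible in $\ko$. Hence $\AB^r(X)_q=H^{q+r}(Q,\dd Q)$, which proves (1).

Let $\psi$ be the composition of $ET\times_TX\to Q$ with $\varphi$, and let $Y$ be a proper face. The Borel construction of $Y$ for $T$ fibers over the one for $T/H_Y$, with fiber $BH_Y$. This fibration is induced from the simply connected base $B(T/H_Y)$, and $H^*_{T/H_Y}(Y,\dd Y)=H^*(F,\dd F)$. So there is a spectral sequence
\[
H^*(F,\dd F)\otimes H^*(BH_Y)\Rightarrow H^*_T(Y,\dd Y).
\]
By (F1) and (F2), the map
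\[
\psi^*\colon H^m(|P_{\le Y}|,|P_{<Y}|)\to H^m_T(Y,\dd Y)
\]
is therefore injective for all $m$ and bijective for $m\le\rk Y$. Both sides vanish for $m<\rk Y$.

Let $V_Y$ be the greatest elementary subgroup of $H_Y$, and put $L_i=\{Y\mid\rk V_Y\ge r-i\}$. This is a lower set, $X_{L_i}=X^{[i]}$, and $L_{r-1}=P_{<X}$. A face $Y\in L_i\setminus L_{i-1}$ has $\rk Y\ge i$, because $\dim H_Y\le\rk V_Y=r-i$. Fix $i<r$ and add these faces to $L_{i-1}$ one at a time. The property of being bijective in degrees $\le i$ and injective in degree $i+1$ persists at each step, by the five lemma. We conclude that
\begin{equation}\label{eqCompare}
\psi^*\colon H^m(|L_i|,|L_{i-1}|)\to H^m_T(X^{[i]},X^{[i-1]})
\end{equation}
is bijective for $m\le i$, and that both sides vanish for $m<i$. In particular, $\AB^i(X)_q=0$ for $q<0$.

We claim that the left side of \eqref{eqCompare} also vanishes for $m>i$. We imitate Quillen's reduction from $p$-subgroups to elementary abelian ones \cite{Qu}. Let $Y^+$ be the component of $X^{V_Y}$ containing $Y$. The map $Y\mapsto Y^+$ preserves the order, and $Y\le Y^+$, $V_{Y^+}=V_Y$. Hence it deforms each $|L_i|$, compatibly for all $i$, onto the order complex of $\{Y\in L_i\mid Y^+=Y\}$. The groups $V_Y$ strictly decrease along any chain of this subposet, so its dimension is at most $i$. The claim follows.

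Thus the groups $H^i(|L_i|,|L_{i-1}|)\cong\AB^i(X)_0$, $i<r$, form a complex which computes $H^*(|P_{<X}|)$. By naturality, the last differential of \eqref{eqDegZero} induces the map
\[
\Hr^{r-1}(|P_{<X}|)\cong H^r(|P|,|P_{<X}|)\xrightarrow{\ \varphi^*\ }H^r(Q,\dd Q).
\]
So \eqref{eqDegZero} is exact if and only if this map is bijective and $\Hr^m(|P_{<X}|)=0$ for $m\ne r-1$. This is condition (F2).
\end{proof}

\section{Actions of arbitrary complexity}\label{secAny}

\begin{prop}\label{propDirect}
If $H^{\odd}(X;\ko)=0$, then every $\ko$-face satisfies {\rm(F1)}, {\rm(F2)} and {\rm(F3)}.
\end{prop}

\begin{proof}
We use induction on $\dim X$. The case $r=0$ is clear, so let $r\ge1$. The proper faces satisfy the three conditions by Lemma~\ref{lemSmith} and the induction hypothesis. The augmented Atiyah--Bredon complex of $X$ is exact by Proposition~\ref{propAFP}(2). This gives (F3), and it gives (F2) by Proposition~\ref{propDict}. The module $\AB^r(X)$ is even by Lemma~\ref{lemEven}. It vanishes in negative degrees, being a quotient of $\AB^{r-1}(X)$. This gives (F1).
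\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAny}]
(1) First let $R=\ko$. Put $P_i=\{Y\in P\mid\rk Y\le i\}$, so that $Q_{P_i}=Q_i$. Add the faces of rank $i$ to $P_{i-1}$ one at a time. By (F1) and (F2), all the long exact sequences involved split into short ones for reasons of parity. Hence $H^m(Q_i,Q_{i-1})=0$ unless $m-i$ is even and nonnegative, and $\varphi^*$ maps $H^*(|P_i|,|P_{i-1}|)$ isomorphically onto $H^i(Q_i,Q_{i-1})$. Therefore \eqref{eqRow} computes the reduced cohomology of the cone $|P|$, and it is exact.

Now let $R=\Zo$. The statement over all fields $\Fp$ implies that $H^*(Q_i,Q_{i-1};\Zo)$ is torsion free and vanishes in the required degrees. Then \eqref{eqRow} is a finite complex of finitely generated free abelian groups which is exact modulo every prime. So it is exact.

(2) By (1), in the spectral sequence
\begin{equation}\label{eqSpec}
E_1^{i,q}=H^{i+q}(Q_i,Q_{i-1})\Rightarrow H^{i+q}(Q)
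\end{equation}
the negative and the odd rows vanish, and the zeroth row of $E_2$ consists of $E_2^{0,0}=R$ alone. Our hypothesis implies $H^{\odd}(X;\Qo)=0$, so all $\Qo$-faces contain fixed points. By Construction~\ref{conFaces}, $\dim Q_i\le i$ for $i<j$. Hence $E_1^{i,q}\ne0$ with $q>0$ requires $i\ge j$ and $q\ge2$, and $\Hr^m(Q)=0$ for $m\le j+1$. For a field this is the assertion. For $\Zo$ it follows from the assertion for all $\Fp$.

(3) For $j=r$ the same argument shows that $\Hr^*(Q)$ is the sum of the free modules $H^{r+2a}(Q,Q_{r-1})$, $a\ge1$. It suffices to compute their ranks for $R=\Qo$. Indeed, if the reduced homology over $\Fp$ is concentrated in one parity, there is no $p$-torsion, and this applies to both $X$ and $Q$.

Over $\Qo$ we have $\AB^i(X)=\bigoplus_{\rk Y=i}H^{*+i}(F,\dd F)\otimes H^*(BH_Y)$. For $i<r$ its Hilbert series is $f_i/(1-u)^{r-i}$, where $f_i$ is an integer and $u$ has degree $2$. Put $\beta_a=\dim H^{r+2a}(Q,Q_{r-1})$. Exactness of the Atiyah--Bredon sequence gives
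\[
\frac{\sum_b u^b\dim H^{2b}(X)}{(1-u)^r}=\sum_{i<r}\frac{(-1)^if_i}{(1-u)^{r-i}}+(-1)^r\sum_{a\ge0}\beta_au^a.
\]
Expand both sides at $u=\infty$. The first sum on the right contains only negative powers of $u$, while $u^b/(u-1)^r=\sum_{l\ge0}\binom{l+r-1}{r-1}u^{b-r-l}$. Comparing the coefficients of $u^a$, we get the formula.

(4) We may assume that $R=\ko$. By the proof of (1), the reduced cohomology of $|P_i|$ is computed by \eqref{eqRow} truncated after position $i$. So $|P_i|$ is $(i-1)$-acyclic. Send a face $Y$ to the component containing $Y$ of the fixed point set of the identity component of $H_Y$. This map preserves order and rank, is the identity on $S(X)$, and sends each face to one containing it. Hence it deforms $|P_i|$ onto $|S(X)_i|$.
\end{proof}

\section{Actions of complexity one}\label{secOne}

In this section $r=n-1$ and $H^{\odd}(X;\Zo)=0$. We regard $X$ as the characteristic submanifold of order $0$. The characteristic submanifolds of order $l$ are then exactly the $\Qo$-faces $Y$ with $c(Y)=1$ and $\rk Y=n-1-l$.

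A component of $X^{T_x}$ may contain no fixed points, so the local structure of $Q$ cannot be read off the tangent representations directly. We treat one prime at a time.

\begin{lem}\label{lemChart}
Every point of $Q$ is the origin of a chart $\Rg^l\times\Ro^{n+1-l}$ with the following property. The characteristic submanifolds through this point correspond bijectively to the subsets $I\subset\{1,\dots,l\}$. The submanifold corresponding to $I$ has order $|I|$, and its orbit space is given by the equations $t_i=0$, $i\in I$.
\end{lem}

\begin{proof}
Let $x\in X$, $H=T_x$, $h=\dim H$, and let $V$ be the slice representation. It is faithful and preserves orientation, and $V/H$ is a neighborhood of the image of $x$ in $Q$.

For $p$ zero or prime, let $H_p$ be the greatest $p$-toral subgroup of $H$, and let $V_p$ be the orthogonal complement of $V^{H_p}$. Then $V_p$ is the normal space of a face of rank $n-1-h$. This face contains a fixed point by Lemma~\ref{lemSmith}. So $\dim V_p$ is even, and $\dim V_p\le2(h+1)$ by \eqref{eqCompl}. Write $V=V_0\oplus V'$. The space $V_0\cong\Co^m$ lies in every $V_p$, and $H$ acts on it through the standard torus $T^m$. The identity component $H_0$ acts faithfully on $V_0$. Hence $m=h+1$ or $m=h$.

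\textbf{Case 1:} $m=h+1$. Then $V_p=V_0$ for all $p$, so $H$ acts trivially on $V'$. It is a subgroup of codimension one in $T^{h+1}$, that is, the kernel of a nontrivial character $z_0^{a_0}\cdots z_h^{a_h}$. After conjugating and permuting the coordinates, we may assume that $a_0,\dots,a_e>0$ and that the other $l=h-e$ exponents vanish. Then $H=H'\times T^l$ with $H'\subset T^{e+1}$. As in \cite[Lm.6.2]{KT1}, consider the map
\[
\Co^{e+1}\to\Ro^e\times\Co,\qquad z\mapsto\bigl(|z_1|^2-|z_0|^2,\dots,|z_e|^2-|z_0|^2,\ z_0^{a_0}\cdots z_e^{a_e}\bigr).
\]
When the first $e$ components are fixed, the modulus of the last one increases strictly from $0$ to $\infty$ with $|z_0|$. It follows that the map is proper and onto, and that its fibers are the $H'$-orbits. Thus $V/H\cong\Rg^l\times\Ro^e\times\Co\times V'$.

\textbf{Case 2:} $m=h$. Then $H_0=T^h$ and $H=H_0\times\Gamma$, where $\Gamma$ is the kernel of the action on $V_0$. Each nontrivial Sylow subgroup $\Gamma_p$ acts by rotations on the plane $V_p\cap V'$ and trivially on its complement. These planes are $\Gamma$-invariant. The planes for two distinct primes are equal or orthogonal: otherwise they would meet in a line invariant under both groups of rotations, one of which has odd order. So $\Gamma$ is a product of rotation groups of mutually orthogonal planes, and $V'/\Gamma$ is a Euclidean space. Thus $V/H\cong\Rg^l\times V'/\Gamma$ with $l=h$.

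In both cases the factor $\Rg^l$ comes from the greatest coordinate subtorus $T^l\subset T^m$ contained in $H_0$. A subtorus $L\subset T^m$ has a fixed subspace of codimension $2\dim L$ exactly when it is a coordinate subtorus. This identifies the characteristic submanifolds through $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOne}]
By Lemma~\ref{lemChart}, $Q$ is a manifold with boundary, and the characteristic submanifolds containing a given one form a Boolean lattice. This proves (1).

Consider the spectral sequence \eqref{eqSpec} over $\Zo$. By Theorem~\ref{thmAny}(1) and \eqref{eqCompl}, only its rows $0$ and $2$ can be nonzero, and the zeroth row of $E_2$ is $E_2^{0,0}=\Zo$. Hence $\Hr^m(Q)\cong E_2^{m-2,2}$. For dimensional reasons,
\[
E_1^{i,2}=\bigoplus H_c^{i+2}(F\setminus Q_{i-1}),
\]
where $F$ runs over the orbit spaces of the characteristic submanifolds of rank $i$. The space $F\setminus Q_{i-1}$ is an $(i+2)$-manifold without boundary by Lemma~\ref{lemChart}. It is connected, since in the preimage of $F$ we have removed submanifolds of codimension at least two. So the corresponding summand is $\Zo$ or $\Zo/2$, and it is $\Zo$ because $E_1$ is torsion free.

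Let $G$ be the orbit space of a characteristic submanifold of rank $i-1$. The component of $d_1$ from $G$ to $F$ vanishes unless $G\subset F$. If $G\subset F$, then near a point of $G\setminus Q_{i-2}$ the pair $(F,G)$ is a half-space with its boundary. The connecting homomorphism is natural for open inclusions, so in this case the component is $\pm1$.

Thus the second row has a basis indexed by the simplices of $K$, including the empty one, and $d_1$ is given by an incidence function on $K$. Incidence functions on a regular cell complex are unique up to changing the signs of cells \cite[Sec.6.2]{BH}. So this row is the augmented chain complex of $K$, and rank $i$ corresponds to dimension $n-2-i$. We get $E_2^{m-2,2}\cong\Hr_{n-m}(K)$, which proves (2).

In general position all proper $\Qo$-faces have complexity zero. Hence $K=\varnothing$, and $l=0$ in every chart. This proves (3).
\end{proof}

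\section{A criterion of equivariant formality}\label{secCrit}

The coefficients are again in $\ko$. The following proposition is the inductive step of the converse theorem.

\begin{prop}\label{propConverse}
Let $r\ge1$. Assume that every proper face $Y$ has $H^{\odd}(Y)=0$ and satisfies {\rm(F1)} and {\rm(F2)}, and that $X$ satisfies {\rm(F1)}, {\rm(F2)} and {\rm(F3)}. Then $H^{\odd}(X)=0$.
\end{prop}

\begin{proof}
Put $M=H^*_T(X)$ and $E^i=H^i(\AB^*(X))$, and let $\mm\subset A$ be the ideal of elements of positive degree. Let $s$ be the largest even integer less than $c$, or $s=0$ if $c=0$. Then $s\ge0$ and $c\le s+2$. We will show that $E^i=0$ for all $i\ge1$.

\textbf{Step 1: odd and low degrees.} For $i<r$ we have $\AB^i(X)=\bigoplus_V\AB^i(X^V)$, where $V$ runs over the elementary subgroups of rank $r-i$. Indeed, distinct sets $X^V$ meet inside $X^{[i-1]}$. Each $X^V$ is a disjoint union of proper faces, so $\AB^i(X)$ is even by Lemma~\ref{lemEven}. The module $\AB^r(X)$ is even by (F1). Together with Proposition~\ref{propDict} and (F3), this gives
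\begin{equation}\label{eqLow}
E^i \text{ is even for all } i,\qquad E^i_q=0\ \text{ for } i\ge1,\ q\le s.
\end{equation}
By Proposition~\ref{propAFP}(3), all $\Ext^i_A(M,A)$ are even. So the odd part of $M$ has no nonzero $\Ext$ modules, and $M$ is even.

\textbf{Step 2: $E^i$ has finite length for $i\ge1$.} Let $\pp\ne\mm$ be a prime ideal of $A$. Identify $A^2$ with the space of $\ko$-linear forms on $T[p]$, or on the rational Lie algebra of $T$ if $p=0$. Let $V$ be the elementary subgroup which annihilates $\pp\cap A^2$. It is nontrivial, since $\pp\ne\mm$. If $x\notin X^V$, then some character trivial on $T_x$ has its class outside $\pp$, and this class annihilates $H^*_T(Tx)$. Induction on cells gives $M_\pp\cong H^*_T(X^V)_\pp$. This module is free, as $X^V$ is a disjoint union of proper faces. Now apply Proposition~\ref{propAFP}(3).

\textbf{Step 3: local cohomology.} Graded local duality \cite[Sec.3.6]{BH} says that $\Ext^i_A(M,A)_{-d-2r}$ is dual to $H^{r-i}_\mm(M)_d$. Hence
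\begin{equation}\label{eqDual}
E^i_q\ \text{ is dual to }\ H^{r-i}_\mm(M)_{2c-q}.
\end{equation}
The filtration $\{X^{[i]}\}$ yields a spectral sequence of $A$-modules with second page $E^i_q\Rightarrow M_{i+q}$. Let $\varepsilon\colon M\to E^0$ be its edge map. The kernel of $\varepsilon$ in degree $d$ is built from subquotients of the $E^i_{d-i}$, $i\ge1$. The cokernel in degree $d$ is built from subquotients of the $E^i_{d+1-i}$, $i\ge2$. So both have finite length, and by \eqref{eqLow}
\begin{equation}\label{eqEpsLow}
\varepsilon\text{ is bijective in degrees}\le s.
\end{equation}

By Proposition~\ref{propAFP}(1), $H^t_\mm(\AB^i(X))=0$ unless $t=r-i$. Hence the local hypercohomology of the complex $\AB^*(X)$ vanishes in degrees below $r$. Consider the exact triangle $E^0\to\AB^*(X)\to\tau_{\ge1}\AB^*(X)$. The last term has cohomology of finite length, so its local hypercohomology is its cohomology. Therefore, for $t<r$, the module $H^t_\mm(E^0)$ is zero if $t\le1$ and is isomorphic to $E^{t-1}$ if $t\ge2$. Passing to $M$ through $\varepsilon$, we obtain
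\begin{equation}\label{eqLoc}
H^0_\mm(M)=\Ker\varepsilon,\qquad H^1_\mm(M)\cong\Coker\varepsilon\ \ (r\ge2),\qquad H^t_\mm(M)\cong E^{t-1}\ \ (2\le t<r).
\end{equation}
For $r=1$ the map $\varepsilon$ is onto.

\textbf{Step 4: high degrees.} Let $d\ge s+4$, so that $2c-d\le s$. By \eqref{eqLow} and \eqref{eqDual}, $H^t_\mm(M)_d=0$ for all $t<r$. By \eqref{eqLoc},
\begin{equation}\label{eqEpsHigh}
\varepsilon\text{ is bijective in degrees}\ge s+4,
\end{equation}
and $E^i_d=0$ for $1\le i\le r-2$. The two remaining groups, $E^r_d$ and (for $r\ge2$) $E^{r-1}_d$, are dual to $(\Ker\varepsilon)_{2c-d}$ and $(\Coker\varepsilon)_{2c-d}$. They vanish by \eqref{eqEpsLow}. So for $i\ge1$ the module $E^i$ is concentrated in the single degree $s+2$.

\textbf{Step 5: the middle degree.} The higher differentials lower the degree $q$. So they vanish on $E^i_{s+2}$ for $i\ge1$, and the only one which can hit $E^i_{s+2}$ comes from $E^0_{s+1+i}$, with $i\ge2$. For $i=2$ this source is zero by parity. For $i\ge3$ all differentials vanish on it by \eqref{eqEpsHigh}. Hence $E^i_{s+2}$ survives to a subquotient of $(\Ker\varepsilon)_{s+2+i}$. The latter group is zero for $i=1$ because $M$ is even, and for $i\ge2$ by \eqref{eqEpsHigh}.

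We have shown that $\Ext^i_A(M,A)=0$ for all $i\ge1$. Thus $M$ is free, and $H^*(X)\cong M/\mm M$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCrit}, items (1) and (2)]
Necessity is Proposition~\ref{propDirect}. Assume that all faces satisfy (F1) and (F2). For a minimal face $Y$ we have $P_{<Y}=\varnothing$, so (F2) forces $\rk Y=0$. Hence every face contains a fixed point, and $c(Y)\le c$. In particular, (F3) is vacuous if $c\le2$. We now prove $H^{\odd}(Y)=0$ by induction over the faces. If $\rk Y=0$, this is (F1). Otherwise apply Proposition~\ref{propConverse} to the action of $T/T_Y$ on $Y$.
\end{proof}

Item (3) is proved by the following example.

\begin{ex}
Let $c\ge3$, and let $s\ge2$ be the largest even integer less than $c$. Take an effective linear action of $T=T^2$ on $X=S^{2c+4}$ with two fixed points. Put $W=S^{s+2}\times S^{2c-s}$, and let $W_0$ be $W$ with an open disc removed. A free orbit has a tubular neighborhood $T\times D^{2c+2}$. Replace it by $T\times W_0$, and call the resulting manifold $X'$. Its orbit space $Q'$ is the connected sum $Q\#W$, formed in the free part.

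The proper faces are unchanged. A map $W_0\to D^{2c+2}$ which is the identity on the boundary gives an equivariant map $X'\to X$. It induces isomorphisms on $\AB^0$ and $\AB^1$. It also embeds $H^*(Q,\dd Q)$ in $H^*(Q',\dd Q')$, and the cokernel has a basis of two elements, of degrees $s+2$ and $2c-s$. Both degrees are even and at least $4$. So $X'$ inherits (F1) and (F2) from $X$.

Further, $H^1(\AB^*(X'))=0$, and $H^2(\AB^*(X'))$ has a basis in degrees $s$ and $2c-s-2\ge s$. Thus (F3) fails only for the face $X'$ and the degree $q=s$. By Proposition~\ref{propDirect}, $H^{\odd}(X';\ko)\ne0$.
\end{ex}

We conclude by making the criterion explicit in the setting of \cite{AM}. If $\ko=\Qo$, or if all stabilizers are connected, the space $\dd Q$ below is the sponge $Q_{n-2}$, and the conditions are those of \cite[Thm.4]{AM}.

\begin{cor}\label{corSponge}
Let $T^{n-1}$, $n\ge2$, act on $X^{2n}$ in general position, with arbitrary stabilizers. Then $H^{\odd}(X;\ko)=0$ if and only if the following hold:
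\begin{enumerate}
\item every proper $\ko$-face $F\subset Q$ contains a fixed point and is acyclic over $\ko$;
\item the union $\dd Q$ of the proper $\ko$-faces satisfies $\Hr^m(\dd Q;\ko)=0$ for $m\ne n-2$;
\item $\Hr^m(Q;\ko)=0$ for $m\le n$.
\end{enumerate}
\end{cor}

\begin{proof}
In both directions all faces contain fixed points. A proper face $Y$ has at most $n-1$ weights at such a point, and they are independent. So $c(Y)=0$ and $\dim F=\rk Y$.

Let $H^{\odd}(X)=0$. By (F2), $\varphi^*$ is an isomorphism in all degrees for each pair $(F,\dd F)$ with $F$ proper. Adding faces, we see that it is an isomorphism for each proper face and for $\dd Q$. This gives (1), and (2) follows from (F2) for $X$. Item (3) is Theorem~\ref{thmAny}(2).

Conversely, assume (1)--(3). Since the proper faces are acyclic, induction over the faces shows that $\varphi^*$ is an isomorphism for each pair $(F,\dd F)$ with $F$ proper, and for $\dd Q$.

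Let $Y$ be a proper face, equipped with the effective action of $T/T_Y$. Its tangent representations at fixed points are standard, and each of its faces contains a fixed point. So for $x\in Y$ the group $H_x$ is a torus $T^h$, which acts in the standard way on the normal space $\Co^h$ of the smallest face through $x$. Hence $F$ is locally of the form $\Rg^h\times V'/\Gamma$. Here $\Gamma$ is a finite group of order invertible in $\ko$, acting linearly on $V'$ and preserving its orientation, and $\dd F$ corresponds to the boundary of $\Rg^h$. Thus $F$ is a $\ko$-homology manifold with boundary $\dd F$. It is orientable over $\ko$, because $Y$ is and $T$ is connected (compare \cite[Lm.2.3]{AM}). By Poincar\'e--Lefschetz duality, $H^*(F,\dd F)$ is concentrated in degree $\rk Y$. So $Y$ satisfies (F1) and (F2).

Finally, by (2) and (3) the cohomology $H^*(Q,\dd Q)$ is concentrated in degrees $n-1$ and $n+1$, and the connecting map identifies its part of degree $n-1$ with $\Hr^*(\dd Q)\cong\Hr^*(|P_{<X}|)$. Hence $X$ satisfies (F1) and (F2) as well, and Theorem~\ref{thmCrit}(2) applies.
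\end{proof}

\end{document}
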